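\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\large\bf Scaling form of the transfer matrix spectrum in the Anderson insulator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the density $\rho(z)$ of the logarithms of the eigenvalues of
$T^\dag T$ ($T$ is the transfer matrix) for the Anderson model at strong
disorder $W$, in any dimension $d\ge2$. We prove that it has a universal
scaling form, governed by the single parameter $L/\ln^2W$, where $L$ is the
sample length. The rigid shift of $\rho$ with disorder, reported from numerical
data, holds only for $L\ll\ln^2W$, where $\rho$ is Gaussian. In large samples
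the scaling form has compact support, with width of order $L/\ln W$. Its lower
edge gives the inverse localization length, including the term of order
$1/\ln W$. For $d\to\infty$ the form is found explicitly.
\end{abstract}

The transfer matrix $T$ of a disordered sample with $N$ channels defines
parameters $0\le z_1\le\dots\le z_N$, such that $T^\dag T$ has the eigenvalues
$e^{\pm z_i}$. The first of them measures the localization length. A statistical
theory of transport needs all of them, and its basic input is the density
\begin{equation}
\rho(z)=\Big\langle\sum_i\delta(z-z_i)\Big\rangle ,
\end{equation}
averaged over the disorder.

In a diffusive wire $\rho$ is flat, and random matrix theory describes the
fluctuations around it \cite{been}. Much less is known about cubes outside the
metallic regime. Marko\v s \cite{markos} found numerically that $\rho$ is linear
at the three-dimensional critical point. He also proposed that deep in the
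insulator the disorder only translates it:
\begin{equation}\label{shift}
\rho_W\big(z+\av{z_1(W)}\big)\ \hbox{ does not depend on }W .
\end{equation}
The purpose of this paper is to derive the insulating form of $\rho$ from the
Hamiltonian, and to decide when a law like (\ref{shift}) can hold.

We study the Anderson model
\begin{equation}
{\cal H}=W\sum_u\eps_u|u\rangle\langle u|+\sum_{u\sim v}|u\rangle\langle v|
\end{equation}
at a fixed real energy $E$. The sites are $u=(n,x)$, where $1\le n\le L$ and $x$
lies in the torus $\mathbb T=(\mathbb Z/M\mathbb Z)^D$, $D=d-1$. Thus $N=M^D$,
and cubes have $M=L$. With $A$ the adjacency matrix of $\mathbb T$ and
$\eps_n={\rm diag}(\eps_{n,x})$,
\begin{equation}
T=T_L\cdots T_1,\qquad
T_n=\begin{pmatrix}E-A-W\eps_n&-1\\1&0\end{pmatrix}.
\end{equation}
The $\eps_u$ are independent, with a common bounded density, and
$\av{|\eps|^\alpha}<\infty$ for some $\alpha>0$. This includes the box, Gaussian
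and Cauchy distributions. We put
\begin{equation}
\lambda=\ln W,\qquad m=\av{\ln|\eps|},\qquad\sigma^2={\rm var}\,\ln|\eps| .
\end{equation}
For the box distribution $|\eps|<1/2$ one has $m=-\ln(2e)$ and $\sigma=1$.

Earlier work on $\rho$ in insulating cubes is numerical, or rests on
phenomenological random matrix models \cite{apm,mmw,review}. The shift law is
restated in the review \cite{review}. Recent results on entire Lyapunov spectra
\cite{wires} concern wires with random matrix potentials. Directed paths have
long been used as an approximation for the insulator \cite{paths}, and mutually
avoiding directed polymers are studied through a transfer matrix spectrum in
\cite{msk}.

The problem has a counterpart in chaotic dynamics. There a weak coupling splits
equal Lyapunov exponents by the inverse logarithm of the coupling
\cite{daido}. Zillmer and Pikovsky \cite{zp} observed the same effect for weakly
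coupled disordered chains. It has been proved for $2\times2$ Ising transfer
matrices \cite{ising}. It has also been proved for the top exponent of the
parabolic Anderson model, with a constant given by a Brownian last passage
problem \cite{cms}. We use a many-particle version of that problem. These proofs
treat a single exponent, with positive weights. Here we need all the $z_i$,
uniformly in $N$, in the presence of resonances and destructive interference.

Our result is stated in the variables
\begin{equation}\label{scal}
t=\frac{\sigma^2L}{\lambda^2},\qquad w=\sigma\sqrt{L(1+t)},\qquad
y_i=\frac{z_i/2-L(\lambda+m)}{w}.
\end{equation}

\noindent{\bf Theorem.} {\it For each $d\ge2$ there are symmetric probability
measures $\nu_{d,\tau}$, $0\le\tau\le\infty$, independent of $E$ and of the
distribution of $\eps$, with the following properties.

(i) Let $W,L,M\to\infty$ in any manner such that $t\to\tau$. Then
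$N^{-1}\sum_i\delta(y-y_i)$ converges weakly to $\nu_{d,\tau}$, in probability
and hence also after averaging.

(ii) $\nu_{d,0}$ is the standard Gaussian, and
$\sqrt{1+\tau}\int|y|\,d\nu_{d,\tau}$ is strictly increasing on
$0\le\tau<\infty$. The support of $\nu_{d,\infty}$ is compact, with end points
$\pm a_d$, and $\frac12\le\int|y|\,d\nu_{d,\infty}\le1$.

(iii) If $W\to\infty$ and $\lambda^7\le M\le L$, then $\av{|y_1+a_d|}\to0$. In
particular,
\begin{equation}\label{xi}
\frac{\av{z_1}}{2L}=\ln W+m-\big(a_d+o(1)\big)\frac{\sigma^2}{\ln W}.
\end{equation}

(iv) As $d\to\infty$, $a_d/\ln d\to\frac12$, and $\nu_{d,\infty}$ converges
weakly to the measure with density}
\begin{equation}\label{mf}
\frac{y\coth y-1}{\sinh^2y}.
\end{equation}

To test (\ref{shift}), compare the disorders $W$ and $W^\chi$, with $\chi>1$
fixed. Their parameters are $t$ and $t/\chi^2$. If $t\to0$, both densities
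approach a Gaussian of variance $4\sigma^2L$, so they agree after a translation.
If $t\to\tau>0$, their limits have different widths by (ii), and no translation
makes them agree. For $\tau=\infty$ the ratio of the widths is $\chi$. Since (i)
holds along every sequence, this failure occurs for each sufficiently large
fixed $W$ in all large cubes.

This is compatible with the data of \cite{markos}. They have $W=32$, $45$, $60$
and $L=8$, $12$, so that $t$ only ranges from about $0.5$ to $1$. We also note
that the function (\ref{mf}) is known in another setting. Lifshits and
Podchishchailov \cite{lp} found it as the distribution of slopes of the Brownian
taut string.

\medskip
We begin the proof by constructing $\nu_{d,\tau}$. Let $\Gamma$ be a torus or a
finite subgraph of $\mathbb Z^D$. Place particles on a set $X\subset\Gamma$, one
on each site. A {\it move} takes one particle to an empty neighboring site. Let
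$\dist(X,X')$ be the least number of moves from $X$ to $X'$. For every bijection
$\pi:X\to X'$,
\begin{equation}\label{match}
\dist(X,X')\le\sum_{x\in X}\dist(x,\pi x).
\end{equation}
Indeed, by the triangle inequality we may assume that $\pi$ fixes $X\cap X'$.
Each remaining $x$ is then replaced by $\pi x$ in $\dist(x,\pi x)$ moves, by
shifting the particles on a shortest path, the foremost first.

A {\it trajectory} on $[0,t]$ consists of an initial set $X$ and an ordered list
of $J<\infty$ moves with their times, which may coincide. Given continuous
functions $b_x$, its {\it gain} is the sum over $x$ of the increments of $b_x$ on
the intervals during which $x$ is occupied. For $c>0$ and real $g$, its
{\it value} is ${\rm gain}-cJ-g|X|$. Let
\begin{equation}
U_\Gamma(b;t,c,g)=\sup\big[\,{\rm gain}-cJ-g|X|\,\big],
\end{equation}
over trajectories with any number of particles. This function is nonnegative,
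convex in $(c,g)$, and $|\Gamma|$-Lipschitz in $g$. When $b$ is omitted, the
$b_x$ are independent standard Brownian motions $B_x$. We write
$\Psi_\Gamma(t,c,g)=\av{U_\Gamma(t,c,g)}/|\Gamma|$.

We use the Gaussian concentration inequality \cite{blm}. If $U$ is a finite
supremum of a separable Gaussian family with variances at most $v$, then
\begin{equation}\label{gauss}
\av{e^{\beta(U-\av U)}}\le e^{\beta^2v/2}\qquad(\beta\in\mathbb R).
\end{equation}
Consequently, the mean of the maximum of $n$ such suprema exceeds the largest of
their means by at most $\sqrt{2v\ln n}$.

\begin{lemma}\label{one}
Let $U^x_J$ be the best value, at $g=0$, of one particle which starts at $x$ and
makes $J$ moves. Let $U^x=\sup_JU^x_J$. For $\beta>0$,
\begin{equation}\label{UJ}
\av{e^{\beta U^x_J}}\le(8D)^J
\exp\Big(4\beta\sqrt{(J+1)t}+\tfrac12\beta^2t-\beta cJ\Big).
\end{equation}
For $0<\theta<1$ and $\beta=\ln(16D)/[(1-\theta)c]$,
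\begin{equation}\label{Ux}
\av{e^{\beta U^x}}\le
2\exp\Big(\beta c+\beta t\Big[\frac\beta2+\frac4{\theta c}\Big]\Big).
\end{equation}
\end{lemma}

\pf Cut $[0,t]$ into $J+1$ equal intervals. There are at most $(8D)^J$ ways to
choose the sequence of sites and the interval in which each move falls. For a
given choice, the gain is at most a sum of $2J+1$ specified oscillations, each
with mean at most $2\sqrt{t/(J+1)}$. Now (\ref{gauss}) gives (\ref{UJ}). For
(\ref{Ux}), use $4\sqrt{(J+1)t}\le\theta c(J+1)+4t/(\theta c)$ and sum over $J$.
\epf

Following each particle separately, we also have
\begin{equation}\label{free}
U_\Gamma\le\sum_x(U^x-g)_+ .
\end{equation}

\begin{lemma}\label{limit}
Put $\omega=\sqrt{t(1+t)}$. Let $t\to\tau\in[0,\infty]$, and let $\Gamma$ run
through tori or cubes whose side tends to infinity. Then
$\omega^{-1}\Psi_\Gamma(t,c,\omega y)$ has a joint limit $\phi(\tau,c,y)$, the
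same for tori and cubes.
\end{lemma}

\pf First fix $t$. By packing copies of any rectangular box $Q$ into $\Gamma$ we
get $\liminf\Psi_\Gamma\ge\Psi_Q$. Hence along cubes
$\Psi_\Gamma\to\Psi:=\sup_Q\Psi_Q$.

On the torus take a trajectory within $1$ of the optimum. Its number of moves
satisfies $cJ/2\le U_{\mathbb T}(t,c/2,g)+1$, so $\av J=O(N)$ by (\ref{Ux}) and
(\ref{free}). Cut the torus open into a cube, at an independent uniform origin.
On average $O(N/M)$ particles use a cut edge. Deleting them leaves a trajectory
in the cube. A deleted particle which started at $x$ contributed at most
$(U^x-g)_+$. By (\ref{Ux}) and the Schwarz inequality, the mean loss is
$O(N/\sqrt M)$. So $\Psi_{\mathbb T}\to\Psi$ as well.

Brownian scaling gives
$\Psi_\Gamma(t,c,g)=\sqrt t\,\Psi_\Gamma(1,c/\sqrt t,g/\sqrt t)$. Pointwise
convergence of convex functions is locally uniform, which settles
$0<\tau<\infty$. The case $\tau=0$ follows from
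\[
0\le\Psi_\Gamma(1,c,g)-\av{(B(1)-g)_+}
\le e^{-g}\max_x\sum_{J\ge1}\av{e^{U_J^x}},
\]
since by (\ref{UJ}) the right side vanishes as $c\to\infty$, uniformly in
$\Gamma$.

For $\tau=\infty$, note that $\Psi_\Gamma(t,c,ty)$ is subadditive in $t$. Its
ratio to $t$ therefore converges to its infimum $\psi_\Gamma(c,y)$. For connected
$\Gamma$ and $|X|=|X'|$, let $U(X,X')$ be the best value, at $g=ty$, with initial
set $X$ and final set $X'$. Time reversal gives $\av{U(X,X')}=\av{U(X',X)}$.
Joining trajectories $X\to X'\to X\to\cdots$, we obtain
\begin{equation}\label{refl}
\av{U(X,X')}\le|\Gamma|\,t\,\psi_\Gamma(c,y).
\end{equation}
There are at most $4^{|\Gamma|}$ pairs $(X,X')$, and all variances are at most
$|\Gamma|t$. Thus
\begin{equation}\label{unif}
0\le t^{-1}\Psi_\Gamma(t,c,ty)-\psi_\Gamma(c,y)\le2/\sqrt t .
\end{equation}
This bound is uniform in $\Gamma$, and $\omega/t\to1$, so the joint limit exists.
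Moreover $\Psi\ge\Psi_Q$ gives
\begin{equation}\label{box}
\phi(\infty,c,y)\ge\psi_Q(c,y)\quad\hbox{for every rectangular box }Q .
\end{equation}
\epf

The function $\phi$ is convex, hence continuous, in $(c,y)$. It tends to zero as
$y\to\infty$, by (\ref{Ux}) and (\ref{free}) when $\tau>0$. Exchanging particles
with holes and $B$ with $-B$ gives $\phi(\tau,c,y)=\phi(\tau,c,-y)-y$. Therefore
\begin{equation}\label{nu}
\int(u-y)_+\,d\nu_{d,\tau}(u)=\phi(\tau,1,y)
\end{equation}
defines a symmetric probability measure. This is the measure in the Theorem.

\medskip
We now return to the Anderson model. From here on $C$ and $c_0,c_1,c_2$ are
positive constants which depend only on $d$, $E$ and the distribution of $\eps$.
The quantity corresponding to $U$ is
\begin{align}
\Phi(g)&=\sum_i\big(z_i/2-L(\lambda+m)-g\big)_+\nonumber\\
&=\max_{0\le k\le N}\Big[\ln\|\Lambda^kT\|-kL(\lambda+m)-kg\Big],
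\end{align}
where $\Lambda^kT=\prod_n\Lambda^kT_n$ is the matrix of $k\times k$ minors. Each
$\eps_u$ enters one entry of one $T_n$. Hence $\Phi=\ln\|P(\eps)\|$, where $P$ is
{\it multi-affine} (of degree at most one in each variable) and takes values in a
real normed space.

Interference is controlled by the next lemma. It is a variant of Mahler's
comparison of a polynomial with its coefficients \cite{mahler}.

\begin{lemma}\label{poly}
Let $P\not\equiv0$ be multi-affine in $n$ independent variables, whose densities
are at most twice that of $\eps$. Let $[P]$ be the largest norm of a coefficient
of $P$. Then
\[
\av{\exp\big(c_0\big|\ln\|P\|-\ln[P]\big|\big)}\le C^n .
\]
\end{lemma}

\pf Let $n=1$ and $[P]=1$. Then $\|P\|\le1+|\eps|$. A suitable linear functional
of norm one gives $\|P\|\ge|p_0+p_1\eps|$, with $\max(|p_0|,|p_1|)=1$. Let
$u\le1/2$. If $|p_1|\ge\sqrt u$, then $\|P\|\le u$ has probability at most
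$C\sqrt u$. Otherwise $\|P\|\le u$ forces $|\eps|\ge1/(2\sqrt u)$, which has
probability at most $Cu^{\alpha/2}$. This proves the case $n=1$. In general,
substitute the variables one at a time. At each step apply the case $n=1$ to the
list of coefficients in the remaining variables, with the maximum norm.
\epf

The case $n=1$ and the Efron--Stein inequality \cite{blm} give
\begin{equation}\label{var}
{\rm var}\,\Phi(g)\le CNL .
\end{equation}

Next we remove the resonant sites. Put
\[
\ell=\min(L,\lfloor\lambda^{3/2}\rfloor),\quad q=\lceil L/\ell\rceil+1,\quad
h=\lambda^{7/8},\quad\eta=\min(L,\lambda)^{1/4}.
\]
Divide the slices $1,\dots,L$ into $q$ {\it gates} of three consecutive slices,
separated by $q-1$ {\it stretches} of at most $\ell$ slices. On each chain $x$,
every stretch and every single gate site is called a {\it cell}. A chain has at
most $4q$ cells.

The variables $\xi_u=\ln|\eps_u|-m$ have exponential tails. By the theorem of
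Koml\'os, Major and Tusn\'ady \cite{kmt}, their first $n$ partial sums can be
coupled to a Brownian motion of variance $\sigma^2$ so that the largest
difference exceeds $C\ln n+u$ with probability at most $Ce^{-u/C}$. We do this
independently in each cell, letting slice $n$ correspond to the times $[n-1,n]$.
Joining the pieces gives independent Brownian motions $b_x$.

Call a cell {\it good} if two conditions hold. First, on each of its subintervals
the sum of the $\xi$'s is within $\eta$ of the increment of $b_x$. Second, the
oscillation of $b_x$ in the cell is at most $h/2$. In a good cell all these sums
are at most $h$ in modulus. A cell is bad with probability at most
$p=Ce^{-c_1\eta}$. Since $w$ is of order $\sqrt L+L/\lambda$,
\begin{equation}\label{small}
q\eta+L\sqrt p+Le^{-h}=o(w)\qquad(W,L\to\infty).
\end{equation}
Replace the data of every bad cell by an independent sample conditioned to be
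good. A tilde marks the modified quantities.

\begin{lemma}\label{mod}
For every multi-affine $P\not\equiv0$ in the variables of $n$ cells,
\[
\av{\exp\Big(\frac{c_2}\ell\big|\ln\|P(\eps)\|-\ln\|P(\tilde\eps)\|\big|\Big)}
\le(1+C\sqrt p)^n .
\]
\end{lemma}

\pf Fix a set $S$ of cells. Regard $P$ as a polynomial in the variables of $S$,
with largest coefficient $[P]_S$, and put $f_S=|\ln\|P\|-\ln[P]_S|$. Lemma
\ref{poly} and Jensen's inequality give $\av{e^{c_0f_S(\eps)/\ell}}\le C^{|S|}$.
The same holds for $\tilde\eps$, whose law on $S$ is at most $2^{|S|}$ times that
of $\eps$. On the event that $S$ is the set of bad cells, the two values of
$[P]_S$ coincide. The difference in the lemma is then at most
$f_S(\eps)+f_S(\tilde\eps)$. Take $c_2=c_0/4$. By H\"older's inequality with
exponents $2,4,4$, this event contributes at most $(C\sqrt p)^{|S|}$. Now sum
over $S$.
\epf

Three comparisons follow. First, Lemma \ref{mod} gives
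\begin{equation}\label{c1}
\langle|\Phi-\tilde\Phi|\rangle\le CNL\sqrt p .
\end{equation}
Second, the law of $\tilde b$ is at most $e^{2pNL}$ times that of $b$. So
Jensen's inequality and (\ref{gauss}), with $v=\sigma^2NL$ and the best $\beta$
of either sign, give for any subgraph $\Gamma\subset\mathbb T$
\begin{equation}\label{c2}
\big|\langle U_\Gamma(\tilde b;L,c,g)\rangle-\av{U_\Gamma(b;L,c,g)}\big|
\le2\sigma NL\sqrt p .
\end{equation}
Third, consider a trajectory with $k$ particles and $J$ moves, all at integer
times. Its occupied intervals split into at most $4qk+J$ pieces, each inside one
cell. Hence
\begin{equation}\label{c3}
\Big|\sum_{u\ \rm occupied}\tilde\xi_u-{\rm gain}(\tilde b)\Big|\le\eta(4qk+J).
\end{equation}

\medskip
We now bound $\tilde\Phi$ from above. The upper left block of $\tilde T$ is
$\Pi=Y_L\cdots Y_1$, where the symmetric matrices $Y_n$ obey
\[
Y_n={\cal E}_n(1+\Theta_n),\qquad{\cal E}_n=-W\tilde\eps_n,\qquad
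\Theta_n={\cal E}_n^{-1}(E-A-Y_{n-1}^{-1}),
\]
with $Y_0^{-1}=0$. Put $\kappa=\lambda-3h$, and introduce the submultiplicative
norm
\[
\|\Theta\|_*=\max_x\sum_{x'}|\Theta(x',x)|\,e^{\kappa\dist(x,x')}.
\]
We have $\|{\cal E}_n^{-1}\|_*\le Ce^{h-\lambda}$ and $\|A\|_*\le2De^\kappa$. For
a symmetric matrix this norm dominates the operator norm. For large $W$,
induction on $n$ therefore gives
\begin{equation}\label{ric}
\|\Theta_n\|_*\le e^{-h},\qquad\|Y_n^{-1}\|\le\|Y_n^{-1}\|_*\le1,\qquad
\|\Theta_n\|\le Ce^{h-\lambda}.
\end{equation}
Since $\tilde T$ is symplectic,
\[
\tilde T=\begin{pmatrix}1&0\\Y_L^{-1}&1\end{pmatrix}
\begin{pmatrix}\Pi&0\\0&(\Pi^\dag)^{-1}\end{pmatrix}
\begin{pmatrix}1&-\hat Y_L^{-1}\\0&1\end{pmatrix},
\]
where $\hat Y_L$ belongs to the sample with its slices in reverse order. (To
identify the last factor, note that transposing $T_n$ only changes the signs of
its off-diagonal blocks.) The outer factors have norm at most $2$, and
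$\|\Pi^{-1}\|\le1$. So $\|\Lambda^k\tilde T\|\le4^k\|\Lambda^k\Pi\|$ for $k\le N$.

Expanding the minors and using (\ref{match}), we find for $|X|=k$
\[
\sum_{X'}\big|\det(1+\Theta_n)_{X'X}\big|\,e^{\kappa\dist(X,X')}
\le\|1+\Theta_n\|_*^k\le(1+e^{-h})^k .
\]
By the Cauchy--Binet formula, each column of $\Lambda^k\Pi$ then has $\ell^1$
norm at most
\[
(1+e^{-h})^{kL}\,e^{kL(\lambda+m)}\max_{X_1,\dots,X_L}
\exp\Big(\sum_n\sum_{x\in X_n}\tilde\xi_{n,x}
-\kappa\sum_{n\ge2}\dist(X_{n-1},X_n)\Big).
\]
The operator norm is larger by a factor of at most $2^{N/2}$. Together with
(\ref{small})--(\ref{c3}) this proves
\begin{equation}\label{up}
\av{\Phi(g)}\le\av{U_{\mathbb T}(b;L,\kappa-\eta,g)}+o(Nw).
\end{equation}

\medskip
For the lower bound we exhibit a coefficient of $P$ in which no cancellation
occurs. Fix $r$. Place in $\mathbb T$ a total of $\lfloor M/(r+1)\rfloor^D$ cubes
$Q$ of side $r$, with no edge between different cubes. Call a trajectory in their
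union {\it admissible} if it moves only at the starting times of gates, and makes
at most one move per cube at each gate.

Suppose that a gate changes $X$ into $X'$ by $j$ moves, and let $k=|X|$. In the
three slices of this gate take the monomial
\[
\prod_{x\in X}\tilde\eps_{n,x}\prod_{x\in X\cap X'}\tilde\eps_{n+1,x}
\prod_{x\in X'}\tilde\eps_{n+2,x}.
\]
Let $e_X$ be the exterior product of the basis vectors $(e_x,0)$, $x\in X$. The
coefficient of the first product in $\Lambda^k\tilde T_n$ is
$(-W)^ke_Xe_X^\dag$, because only one minor contains these $k$ diagonal entries.
The same applies to the third product. The middle slice therefore enters only
through $\det(E-A-W\tilde\eps_{n+1})_{X'X}$. There the coefficient of the second
product is $\pm W^{k-j}\det A_{X'\setminus X,\,X\setminus X'}$. By admissibility,
the last matrix is a permutation matrix. So the gate contributes exactly
$\pm W^{3k-j}e_{X'}e_X^\dag$.

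A stretch occupied by $X$ contributes the principal minor $\det\Pi'_{XX}$, where
$\Pi'$ is the upper left block of its own transfer matrix. Start the recursion
for $Y_n$ afresh in this stretch, and commute all ${\cal E}_n$ to the left. Their
partial products have condition number at most $e^{2h}$, because the cells are
good. By (\ref{ric}),
\[
\Pi'=\Big(\prod_n{\cal E}_n\Big)(1+\Theta),\qquad
\|\Theta\|\le(1+Ce^{3h-\lambda})^\ell-1\le\tfrac12 .
\]
Hence $|\det\Pi'_{XX}|\ge2^{-k}\prod_n\prod_{x\in X}|W\tilde\eps_{n,x}|$.

Thus, as a polynomial in the gate variables, $P$ has for every admissible
trajectory a coefficient whose norm has logarithm at least
\[
\sum_{u\ \rm occupied}\tilde\xi_u-\lambda J-kg
-\sum_{u\ \rm in\ gates}|\tilde\xi_u|-CqN .
\]
The sum over the gates has mean at most $CqN$. Apply Lemma \ref{poly} to the
$3qN$ gate variables, with the others fixed, and then use (\ref{c3}). We obtain
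\begin{equation}\label{adm}
\langle\tilde\Phi(g)\rangle\ge
\Big\langle\max_{\rm admissible}
\big[{\rm gain}(\tilde b)-(\lambda+\eta)J-kg\big]\Big\rangle-o(Nw).
\end{equation}

It remains to show that admissibility costs little. Let $K$ be the largest value
of $\dist(X,X')$ in $Q$. Cut $[0,L]$ into periods, at the start of every $K$-th
gate. In one period each $\tilde b_x$ oscillates by at most $2Kh$. Take any
trajectory in $Q$, and a period in which it makes $J'\ge1$ moves. Replace these
by a shortest sequence with the same initial and final sets, one move per gate.
In the last period simply omit the moves. The number of moves does not grow. Both
the old and the new gain in the period have modulus at most $2Kh(|Q|+J')$. The
loss is therefore at most $C_rhJ'$, where $C_r$ depends only on $r$ and $d$.

For any $\theta>0$ we have $\eta+C_rh\le\theta\lambda$ once $W$ is large. So
(\ref{adm}), (\ref{c1}) and (\ref{c2}) give
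\begin{equation}\label{low}
\av{\Phi(g)}\ge\Big\lfloor\frac M{r+1}\Big\rfloor^D
\av{U_Q\big(b;L,(1+\theta)\lambda,g\big)}-o(Nw).
\end{equation}

\medskip
We can now prove (i). By Brownian scaling, $U_\Gamma(b;L,c\lambda,wy)/w$ has the
law of $U_\Gamma(t,c,\omega y)/\omega$. Divide (\ref{up}) and (\ref{low}) by $Nw$
and use Lemma \ref{limit}. Then let $r\to\infty$ and $\theta\to0$. This shows
that the mean of
\[
\frac{\Phi(wy)}{Nw}=\frac1N\sum_i(y_i-y)_+
\]
tends to $\phi(\tau,1,y)$ for every $y$. By (\ref{var}) its variance is at most
$C/N$. These functions of $y$ are convex. Their derivatives
$-N^{-1}\#\{i:y_i>y\}$ therefore converge in probability wherever $\phi$ is
differentiable. In view of (\ref{nu}), this is (i).

\medskip
We turn to (ii). The proof of Lemma \ref{limit} shows that $\nu_{d,0}$ is
Gaussian. By scaling,
\[
\sqrt{1+\tau}\int|y|\,d\nu_{d,\tau}=2\Psi(1,\tau^{-1/2},0).
\]
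The function $\Psi(1,c,0)$ is convex and nonincreasing in $c$, and tends to
$\av{B(1)_+}$. It stays strictly above this limit: in a box of two sites, a
trajectory with one move beats all resting ones with positive probability. Hence
it is strictly decreasing, as required.

By (\ref{Ux}) and (\ref{free}), $\phi(\infty,1,y)$ vanishes for
$y>\beta/2+4/\theta$. So the support of $\nu_{d,\infty}$ is compact, and
\begin{equation}\label{aup}
a_d\le\frac{\ln(16D)}{2(1-\theta)}+\frac4\theta\qquad(0<\theta<1).
\end{equation}

To bound the width, consider one site which may be filled or emptied at the
price $1/2$:
\[
V(t)=\sup_{n(s)\in\{0,1\}}
\Big[\int_0^tn\,(dB-y\,ds)-\tfrac12\#\{\hbox{switches of }n\}\Big].
\]
Let $Z(s)=B(s)-ys+I_-(s)-I_+(s)$ be the process reflected in
$[-\frac12,\frac12]$, where $I_\pm$ grow only when $Z=\pm\frac12$. Each occupied
interval adds at most $1$ to $\int n\,dZ$, so $V\le I_++1$. Conversely, put $n=1$
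exactly when the next visit of $Z$ to the boundary is at $+\frac12$. This
collects all of $I_+$ and none of $I_-$, and each complete occupied interval pays
for its two switches. Thus $V=I_++O(1)$.

The stationary density of $Z$ is proportional to $e^{-2yZ}$. The mean growth rate
of $I_+$ is half its value at the upper end \cite{harrison}. Since a move
switches two sites, we conclude that
\begin{equation}\label{bose}
\phi(\infty,1,y)\le\lim_{t\to\infty}\frac{\av{V(t)}}t=\frac y{e^{2y}-1}.
\end{equation}
In particular $\phi(\infty,1,0)\le\frac12$. On the other hand, let $y=0$ and
$c=1$. The best value of one particle on two sites has mean $2\av{V(t/2)}\sim t/2$,
as one sees by passing to $B_1-B_2$. By (\ref{box}),
$\phi(\infty,1,0)\ge\frac14$. This completes (ii).

The edge $a_d$ also controls a single particle. Let $U^{(1)}_Q$ be the best value
of one particle in a rectangular box $Q$, at $g=0$ and with free end points.
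Apply (\ref{refl}) and (\ref{box}) with $c=1$ and $y=a_d$, where $\phi$ vanishes.
For prescribed end points, the mean of the best value is then at most $a_dt$.
Scaling, and a maximum over the $|Q|^2$ pairs of end points, give
\begin{equation}\label{single}
\big\langle U_Q^{(1)}(t,c)\big\rangle\le a_dt/c+2\sqrt{t\ln|Q|}.
\end{equation}

\medskip
Statement (iii) does not follow from (i), since a few resonant channels might lie
far below the edge. We exclude this by the finite-volume fractional moment
argument of \cite{asfh}, with a very small exponent. Put
\[
R=\lfloor\lambda^4\rfloor,\qquad s=\lambda^{-2},\qquad
\gamma=\lambda+m-a_d\sigma^2/\lambda .
\]
For finite $\Omega\subset\mathbb Z\times\mathbb T$ let
$G_\Omega=({\cal H}_\Omega-E)^{-1}$. Let ${\cal C}_R$ be the cube of radius $R$
around a site $u$. We claim that, uniformly in $\Omega\subset{\cal C}_R$ and in
$v$ on the surface of ${\cal C}_R$,
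\begin{equation}\label{claim}
\av{|G_\Omega(u,v)|^s}\le e^{-sR\gamma+o(\lambda)}.
\end{equation}

By the symmetry of the cube, let $u$ lie in slice $0$ and $v$ in slice $R$. Form
cells in the slices $1,\dots,R$ as before, with $R$ in place of $L$. Let every
other site of ${\cal C}_R$ be a cell. For the modified potential, $\tilde G(u,v)$
is a convergent sum over walks from $u$ to $v$. Each visit to a site gives a
factor $\pm(W\tilde\eps-E)^{-1}$.

Let $(n,x_n)$ be the site at which a walk first enters slice $n$, for
$1\le n\le R$. Suppose that it makes $J$ other steps. Then
$J\ge\sum_{n\ge2}\dist(x_{n-1},x_n)$, and there are at most
$\binom{R+J}J(2d)^J$ walks with a given $J$. The initial site and each of the $J$
other steps contribute at most $e^{-\lambda+2h}=e^{-\kappa}e^{-h}$. The site
$(n,x_n)$ contributes at most $e^{-\lambda-m-\tilde\xi}(1+Ce^{h-\lambda})$. Also
\[
\sum_J\binom{R+J}J(2de^{-h})^J=(1-2de^{-h})^{-R-1}\le2 .
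\]
With (\ref{c3}), and with $Q$ the cross-section of ${\cal C}_R$, we get
\[
\ln|\tilde G(u,v)|\le-R(\lambda+m)
+U^{(1)}_Q(-\tilde b;R,\kappa-\eta)+o(R/\lambda).
\]
The number of cells is polynomial in $\lambda$. So the law of $\tilde b$ is at
most twice that of $b$, and the bound in Lemma \ref{mod} is at most $2$. Note
that $s^2R\le1$ and $sR/\lambda\sim\lambda$. Then (\ref{single}) and
(\ref{gauss}) give
$\langle|\tilde G(u,v)|^{3s}\rangle\le e^{-3sR\gamma+o(\lambda)}$.

By Cramer's rule, $G(u,v)$ vanishes identically or is a ratio of two nonzero
multi-affine polynomials. Since $3s\le c_2/\ell$, Lemma \ref{mod} applies to
both. H\"older's inequality with three equal exponents now proves (\ref{claim}).

Let $F(r)$ be the supremum of $\av{|G_\Omega(u,u')|^s}$ over all finite $\Omega$
and all $u,u'$ at distance at least $r$ in the maximum norm. We use the bound of
Aizenman and Molchanov \cite{am,asfh}: for $W\ge1$, the mean of
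$|G_\Omega(v,v')|^{1/2}$ over $\eps_v$ and $\eps_{v'}$ alone is at most $C$,
whatever $\Omega$ and the other variables. By Jensen's inequality the same holds
for the exponent $s$, and $F\le C$. For $r\ge R+2$, two applications of the
resolvent identity give
\[
G_\Omega(u,u')=\sum G_{\Omega\cap{\cal C}_R}(u,v_1)\,G_\Omega(v_2,v_3)\,
G_{\Omega\setminus{\cal C}_{R+1}}(v_4,u').
\]
Here $v_1v_2$ runs over the bonds leaving ${\cal C}_R$, and $v_3v_4$ over those
leaving ${\cal C}_{R+1}$. The outer factors are independent of each other, and of
$\eps_{v_2}$ and $\eps_{v_3}$. The number of terms is $e^{o(\lambda)}$. Hence
\[
F(r)\le e^{-sR\gamma+o(\lambda)}F(r-R-2).
\]
Iterate this $\lfloor(L-1)/(R+2)\rfloor$ times. For $L\ge\lambda^7$ we have
$\lambda(R+L/R)=o(L/\lambda)$, and so $F(L-1)\le e^{-sL\gamma+o(sL/\lambda)}$.

The inverse of the upper left block of $T$ is, up to sign, the block of the Green
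function of the sample between the slices $1$ and $L$. The $N$-th singular value
of $T$ is $e^{z_1/2}$, and it is at least the smallest singular value of the
upper left block. As $\ln N=o(sL/\lambda)$,
\[
\av{e^{-sz_1/2}}\le N^2F(L-1)\le e^{-sL\gamma+o(sL/\lambda)}.
\]
Since $sL/\lambda\to\infty$, Jensen's inequality gives
$\av{(L\gamma-z_1/2)_+}=o(L/\lambda)$. Now $w\sim\sigma^2L/\lambda$, so the
negative part of $y_1+a_d$ tends to zero in the mean. The positive part tends to
zero in probability by (i), because $-a_d$ lies in the support. It is at most
$a_d+N^{-1}\sum_i(y_i)_+$, which is bounded in mean square. So it also tends to
zero in the mean, and (iii) is proved.

\medskip
Finally we prove (iv), using the hypercube $Q=\{0,1\}^D$. Let
$\mu_D\sim\sqrt{2\ln D}$ be the mean of the maximum of $D$ independent standard
Gaussians. Divide time into intervals of length $4/\mu_D^2$. At the start of each
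one, let a single particle move to the neighbor with the largest coming
increment. Its mean value per interval is $2-1=1$. So (\ref{single}) gives
$a_d\ge\mu_D^2/4$. With (\ref{aup}), this shows that $a_d/\ln d\to\frac12$.

The second derivative of $y/(e^{2y}-1)$ is (\ref{mf}). It is therefore enough to
show that (\ref{bose}) becomes an equality as $d\to\infty$. Fix $t$, and cut
$[0,t]$ into $K\ge2$ equal intervals. At each site separately, maximize the
expression defining $V(t)$ over functions $n$ which are constant on these
intervals. In doing so, charge also for a switch between the last interval and
the first. The mean optimum is at least $\av{V(t)}-\frac12-o(1)$ as $K\to\infty$.

The maximizer is almost surely unique, and its law is invariant under cyclic
shifts. So at each grid time a site is emptied with some probability $p_*>0$ and
filled with the same probability, independently of other sites. The mean charge
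is $p_*$ per site and grid time. Let $X_j$ be the set occupied in interval $j$.
We show that actual moves cost asymptotically no more than this charge.

At a given grid time, send the mass $1/(Dp_*)$ from each emptied site to each
adjacent filled site. The mean cost is $p_*$ per site. The residual masses have
mean zero and variance at most $2/D$. Two of them are independent if their sites
are at distance larger than $2$. Divide $Q$ into subcubes of dimension
$r=\lceil2\log_2D\rceil$. Collect the residual masses first at a corner of each
subcube, and then at one vertex of $Q$. The mean cost per site is at most
\[
\sqrt{2/D}\,\big(r+D(r+1)2^{-r/2}\big)\to0 .
\]

Now delete particles so that all $X_j$ have the size of the smallest one. At
fixed $K$, on average $O(2^{D/2})$ particles are deleted. This changes both the
mean gain and the mean cost by $o(2^D)$. By Birkhoff's theorem, the cheapest
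fractional transport between two sets of equal size is achieved by a bijection.
By (\ref{match}) it can be realized by moves. Letting $D\to\infty$ and then
$K\to\infty$, we find
\[
\liminf_{D\to\infty}\Psi_Q(t,1,ty)\ge\av{V(t)}-\tfrac12 .
\]
Use (\ref{unif}) and (\ref{box}), and let $t\to\infty$. Then
$\phi(\infty,1,y)\to y/(e^{2y}-1)$ for every $y$, and the Theorem is proved.

\medskip
In conclusion, the density of the $z_i$ in the strongly disordered Anderson model
is universal, but it is not rigid. The distribution of the site energies enters
only through the mean and the variance of $\ln|\eps|$. The shape crosses over, at
$L\sim\ln^2W$, from a Gaussian to a law with sharp edges, and in large samples
it narrows as $1/\ln W$. For box disorder, (\ref{xi}) gives the inverse
localization length $\ln(W/2e)-(a_d+o(1))/\ln W$. In finite dimension the scaling
form is characterized by (\ref{nu}); we have no closed formula for it and no rate
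of convergence. The method needs $W\to\infty$, and it leaves the linear law at
the critical point open.

\end{document}
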